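\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bz}{\boldsymbol{0}}
\newcommand{\dbsp}{D-BSP$(p,\bg,\bl)$}

\title{A Short Proof of the Optimality Theorem\\ for Network-Oblivious Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short, self-contained proof is given of the optimality theorem of Bilardi,
Pietracaprina, Pucci, Scquizzato, and Silvestri, which transfers the optimality
of a network-oblivious algorithm from a two-parameter evaluation model to the
Decomposable BSP model. The proof consists of one linear inequality and two
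substitutions into it. It yields the original optimality factor under a weaker
hypothesis: the ratios $\ell_i/g_i$ between the latency and bandwidth parameters
need no longer be monotone. An example shows that the factor is the best possible.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The cost of moving data varies widely among parallel machines, and among the
levels of a single machine. Algorithms that communicate efficiently without
knowing these costs are therefore attractive. Bilardi, Pietracaprina, Pucci,
Scquizzato, and Silvestri~\cite{BPPSS} developed a theory of such
\emph{network-oblivious} algorithms, as a parallel counterpart of
cache-obliviousness~\cite{FLPR}. An earlier formulation, based on blocked
communication, appears in~\cite{BPPS}, and further network-oblivious algorithms
were obtained by Chowdhury et al.~\cite{CRSB}.

The central result of the theory is the \emph{optimality
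theorem}~\cite[Theorem~1]{BPPSS}.\footnote{Statement numbers and comparisons of
proofs refer to the arXiv version of~\cite{BPPSS}, whose proof is the simplest
one known to us.} It reduces the analysis of an algorithm on the Decomposable BSP
(D-BSP) model~\cite{DK,BPP}, which has a message cost $g_i$ and a latency $\ell_i$
for each level $i$ of a hierarchy, to its analysis on flat BSP
machines~\cite{Valiant}. The proof in~\cite{BPPSS} derives two families of
inequalities between prefix sums, one for supersteps and one for messages. It
introduces the weights $\ell_i/g_i$ into the first family by applying a
summation-by-parts lemma once per level, merges the result with the second
family, and applies the lemma again to introduce the weights $g_i$. These two
nested rounds of summation require both sequences of weights to be monotone.

In this paper we replace that derivation with a comparison between machines. If
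the latency vector is a multiple of the bandwidth vector, then the transfer of
optimality is a matter of linearity. An arbitrary D-BSP can be brought to this
form in two ways, by lowering its latencies or by lowering its message costs, and
neither change slows down a competing algorithm. The theorem follows at once.
There is no nested summation, and the ratios $\ell_i/g_i$ enter only through
their minimum and maximum, so their monotonicity disappears from the statement as
well as from the proof.

Several ingredients are inherited from~\cite{BPPSS}: the bound on the effect of
folding, the notion of wiseness, the scaling of latency with machine size, and
the idea of controlling messages at a low latency and supersteps at a high one.
Writing a monotone vector as a combination of step vectors, which we do once, is
a classical form of summation by parts. It underlies~\cite[Lemma~2]{BPPSS}, and
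was used for hierarchical memories by Aggarwal et al.~\cite{AACS}. Our
contribution is the reduction to two machines with proportional vectors, together
with the weaker hypothesis and the tightness example.

Section~\ref{sec:framework} recalls the models, and Section~\ref{sec:optimality}
contains the entire proof. Section~\ref{sec:limitations}, on which the proof does
not depend, shows that the optimality factor cannot be improved.
Section~\ref{sec:conclusions} offers some closing comments.

\section{The Framework}\label{sec:framework}

The definitions in this section are those of~\cite{BPPSS}. All machine sizes are
powers of two, and are at least $2$, since a single processor does not
communicate. Logarithms are binary.

The machine $M(v)$ has processors $\mathrm{P}_0,\dots,\mathrm{P}_{v-1}$. An
\emph{$i$-cluster} is a set of $v/2^i$ processors whose indices have the same $i$
leading bits. An algorithm runs as a sequence of \emph{supersteps}, each carrying
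a label $i$ with $0\le i<\log v$. In an $i$-superstep, processors compute
locally, exchange constant-size messages inside their $i$-clusters, and
synchronize. We consider only \emph{static} algorithms, for which the input size
$n$ determines the sequence of labels and the sources and destinations of the
messages of each superstep. We suppress $n$ from the notation; every inequality
below is meant to hold for each $n$.

The \emph{folding} of an $M(v)$-algorithm on $q\le v$ processors assigns each
$(\log q)$-cluster to one processor of $M(q)$, in order. Supersteps with label
below $\log q$ keep their label, and the others turn into local computation. A
\emph{network-oblivious} algorithm is written for $M(v(n))$, with no parameter
other than $n$, and runs on smaller machines by folding.

The \emph{degree} of a superstep is the largest number of messages that a single
processor sends, or receives, in it. For an algorithm $\B$ and $i<\log q$, let
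$S^i_\B$ be the number of its $i$-supersteps, and let $F^i_\B(q)$ be the sum of
their degrees when $\B$ is folded on $q$ processors. In the \emph{evaluation
model} $M(q,\sigma)$, with $\sigma\ge0$, the cost of $\B$ is its
\emph{communication complexity}
\[
H_\B(q,\sigma)=\sum_{i=0}^{\log q-1}\bigl(F^i_\B(q)+\sigma S^i_\B\bigr).
\]
In the \emph{execution machine model} \dbsp, where the vectors $\bg$ and $\bl$
have entries $g_i>0$ and $\ell_i\ge0$ for $0\le i<\log p$, the cost of $\B$ is
its \emph{communication time}
\[
D_\B(\bg,\bl)=\sum_{i=0}^{\log p-1}\bigl(g_iF^i_\B(p)+\ell_iS^i_\B\bigr).
\]
We use this formula for arbitrary non-negative vectors. It is linear in the pair
$(\bg,\bl)$ and non-decreasing in every entry.

Throughout, $\mathscr{C}$ is a class of static algorithms for a given problem
that is closed under folding. Its members need not be oblivious.

\begin{definition}
Let $0<\beta\le1$. On a machine of either model, $\A\in\mathscr{C}$ is
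\emph{$\beta$-optimal} with respect to $\mathscr{C}$ if every algorithm in
$\mathscr{C}$ for that machine costs at least $\beta$ times as much as $\A$.
\end{definition}

\section{Optimality Theorem for Static Algorithms}\label{sec:optimality}

We need just one fact about folding. For $q\le q'$, a processor of $M(q)$
simulates $q'/q$ processors of $M(q')$ and handles no messages other than theirs.
Hence the degree of a superstep grows by a factor of at most $q'/q$, and
\begin{equation}\label{eq:fold}
q\,F^i_\B(q)\le q'F^i_\B(q')\qquad\text{for } 0\le i<\log q.
\end{equation}
Wiseness is a partial converse of this inequality.

\begin{definition}[\cite{BPPSS}]
Let $0<\alpha\le1$ and $2\le p^\star\le v(n)$. A static network-oblivious
algorithm $\A$ for $M(v(n))$ is \emph{$(\alpha,p^\star)$-wise} if
\[
\alpha p^\star\sum_{i<j}F^i_\A(p^\star)\le 2^j\sum_{i<j}F^i_\A(2^j)
\qquad\text{for } 1\le j\le\log p^\star.
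\]
\end{definition}

\begin{theorem}[Optimality theorem]\label{thm:optimality}
Let $\A\in\mathscr{C}$ be an $(\alpha,p^\star)$-wise network-oblivious algorithm.
Suppose that, for each $1\le j\le\log p^\star$, it is $\beta$-optimal with
respect to $\mathscr{C}$ on every $M(2^j,\sigma)$ with
$\sigma^m_{j-1}\le\sigma\le\sigma^M_{j-1}$, where
$0\le\sigma^m_{j-1}\le\sigma^M_{j-1}\le\infty$. Then $\A$ is
$\alpha\beta/(1+\alpha)$-optimal with respect to $\mathscr{C}$ on every \dbsp\
with $p\le p^\star$ such that
\begin{itemize}
\item[(a)] $\bg$ and $\bl$ are non-increasing;
\item[(b)] $\displaystyle
\max_{1\le j\le\log p}\frac{\sigma^m_{j-1}2^j}{p}\le\frac{\ell_i}{g_i}\le
\min_{1\le j\le\log p}\frac{\sigma^M_{j-1}2^j}{p}$ for $0\le i<\log p$.
\end{itemize}
\end{theorem}

In place of (a), \cite[Theorem~1]{BPPSS} assumes that the sequences $g_i$ and
$\ell_i/g_i$ are non-increasing. Their product $\ell_i$ is then non-increasing
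too, so that result is a special case of Theorem~\ref{thm:optimality}.

\begin{proof}
Let $\C\in\mathscr{C}$ be any algorithm for the given D-BSP, and let $\lambda$
and $\Lambda$ be the smallest and the largest of the ratios $\ell_i/g_i$, so that
$\lambda\bg\le\bl\le\Lambda\bg$ entrywise. We claim that, for every
$\psi\in[\lambda,\Lambda]$ and every non-negative, non-increasing vector
$\bw=(w_0,\dots,w_{\log p-1})$,
\begin{equation}\label{eq:key}
\beta\,D_\A(\alpha\bw,\psi\bw)\le D_\C(\bw,\psi\bw).
\end{equation}
Let $\bu_j$ consist of $j$ ones followed by zeros. Both sides of~\eqref{eq:key}
are linear in $\bw$, and $\bw$ is the non-negative combination
$\sum_{j=1}^{\log p}(w_{j-1}-w_j)\bu_j$, where $w_{\log p}=0$. We may thus assume
that $\bw=\bu_j$. Setting $\sigma=\psi p/2^j$, we have
\[
\beta\,D_\A(\alpha\bu_j,\psi\bu_j)
\;\le\;\beta\,\frac{2^j}{p}H_\A(2^j,\sigma)
\;\le\;\frac{2^j}{p}H_\C(2^j,\sigma)
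\;\le\;D_\C(\bu_j,\psi\bu_j).
\]
The middle step is the $\beta$-optimality of $\A$, since
$\sigma^m_{j-1}\le\sigma\le\sigma^M_{j-1}$ by (b) and the folding of $\C$ lies in
$\mathscr{C}$. In each outer step, the terms in $S^i$ are the same on both sides.
For the terms in $F^i$, the last step is~\eqref{eq:fold}, and the first is
wiseness combined with $pF^i_\A(p)\le p^\star F^i_\A(p^\star)$, which is
again~\eqref{eq:fold}. This proves the claim.

Now substitute $(\bw,\psi)=(\bg,\lambda)$ and $(\bw,\psi)=(\bl/\Lambda,\Lambda)$
into~\eqref{eq:key}, as (a) permits. Since $D_\A$ and $D_\C$ are non-decreasing in
every entry, we get
\begin{align*}
\alpha\beta\,D_\A(\bg,\bz)&\le D_\C(\bg,\lambda\bg)\le D_\C(\bg,\bl),\\
\beta\,D_\A(\bz,\bl)&\le D_\C(\bl/\Lambda,\bl)\le D_\C(\bg,\bl).
\end{align*}
(If $\Lambda=0$, then $D_\A(\bz,\bl)=0$ and the second substitution is not
needed.) Therefore
\[
D_\A(\bg,\bl)=D_\A(\bg,\bz)+D_\A(\bz,\bl)
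\le\Bigl(\frac1{\alpha\beta}+\frac1\beta\Bigr)D_\C(\bg,\bl)
=\frac{1+\alpha}{\alpha\beta}\,D_\C(\bg,\bl).\qedhere
\]
\end{proof}

Condition (a) is strictly weaker than the original one. For example, consider a
machine where messages are cheaper in smaller clusters, but where every
synchronization goes through the same global barrier. The $g_i$ decrease and the
$\ell_i$ all equal some positive value, so the ratios $\ell_i/g_i$ increase. This
machine satisfies (a), but is excluded by~\cite[Theorem~1]{BPPSS}.

\section{Limitations of the Optimality Theorem}\label{sec:limitations}

The proof charges the time of the competitor twice, once for the messages of $\A$
and once for its supersteps. This loss is unavoidable, even for the machines
considered in~\cite{BPPSS}.

\begin{theorem}\label{thm:tight}
For all $\alpha,\beta\in(0,1]$ and $\alpha\beta/(1+\alpha)<\beta'\le1$, there are
a class $\mathscr{C}$, an algorithm $\A$, and a D-BSP with non-increasing ratios
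$\ell_i/g_i$ which satisfy the hypotheses of Theorem~\ref{thm:optimality}, and
such that $\A$ is not $\beta'$-optimal on that D-BSP.
\end{theorem}

\begin{proof}
Take a problem that requires no communication, so that any pattern of dummy
messages is allowed. Let $p=p^\star\ge8$, $k=\lceil\alpha p/4\rceil$, and
$h=\lceil4\beta k\rceil$. An \emph{$i$-exchange of size $t$} is an $i$-superstep
of $M(p)$ in which each processor sends $t$ messages to the processor in the same
position of the other half of its $i$-cluster. On $q>2^i$ processors, its degree
is $tp/q$. Let $\mathscr{C}$ consist of the following two $M(p)$-algorithms and
their foldings.
\begin{itemize}
\item $\A$ runs $4k$ $0$-supersteps without messages, and one $1$-superstep in
which $\mathrm{P}_r$ sends $p$ messages to $\mathrm{P}_{r+p/4}$, for $0\le r<k$.
\item $\C$ runs a $0$-exchange of size $h$, then $4k$ $1$-supersteps without
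messages, and then a $2$-exchange of size $p$.
\end{itemize}
For $q\ge4$ we have $F^1_\A(q)=p\min\{k,p/q\}$, whence
$qF^1_\A(q)\ge\alpha p^2=\alpha pF^1_\A(p)$. All other $F^i_\A$ vanish, so $\A$ is
$(\alpha,p)$-wise. The communication complexities are
\[
\begin{array}{c|c|c}
 & H_\A(q,\sigma) & H_\C(q,\sigma)\\ \hline
q=2 & 4k\sigma & hp/2+\sigma\\
q=4 & kp+(4k+1)\sigma & hp/4+(4k+1)\sigma\\
q\ge8 & p\min\{k,p/q\}+(4k+1)\sigma & (h+p)p/q+(4k+2)\sigma
\end{array}
\]
Since $h\ge4\beta k$, each row gives $\beta H_\A\le H_\C$ for
$0\le\sigma\le p/q$. We can thus take $\sigma^m_{j-1}=0$ and
$\sigma^M_{j-1}=p/2^j$, and condition (b) becomes $0\le\ell_i/g_i\le1$. The
vectors $\bg=(1,1,1/p,\dots,1/p)$ and $\bl=(1,0,\dots,0)$ satisfy (a) and (b),
have non-increasing ratios, and give
\[
\frac{D_\C(\bg,\bl)}{D_\A(\bg,\bl)}=\frac{h+2}{p+4k}.
\]
As $p$ grows, this quantity tends to $\alpha\beta/(1+\alpha)$, so it eventually
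falls below $\beta'$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have derived the optimality theorem by comparing a D-BSP with two machines
that are at least as fast and have proportional parameter vectors, one with the
same message costs and one with the same latencies. The argument uses only the
monotonicity of $\bg$ and $\bl$ and the range of their ratios, and it gives the
best factor that holds for all classes closed under folding. The class in
Theorem~\ref{thm:tight} is artificial, however, and better factors may hold for
specific problems. The restriction to static algorithms also remains, since it
is what makes communication time linear in the machine parameters.

\end{document}
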